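\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\newcommand{\RB}{\mathcal{RB}}
\newcommand{\LC}{\mathcal{LC}}
\newcommand{\Ba}{\mathcal{B}}
\newcommand{\Zp}{\langle\mathbb Z_p\rangle}
\newcommand{\Cay}{\mathsf{Cay}}
\newcommand{\str}{\mathsf{Str}}
\newcommand{\R}{\mathrel{\mathscr R}}
\newcommand{\malce}{\mathbin{\text{\textcircled{\scriptsize m}}}}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rmk}[Thm]{Remark}
\newtheorem{exmp}[Thm]{Example}
\numberwithin{equation}{section}

\title[A short proof in geometric semigroup theory]{A Short Proof of the Main Theorem of Geometric Semigroup Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

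\begin{abstract}
McCammond, Rhodes and Steinberg proved that each finite semigroup has a finite expansion acting faithfully on a graph whose geometry is modeled on that of a free Burnside semigroup. We give a short, self-contained proof. The main new step is to count, modulo $p$, the minimal factors of a word that lie in an ideal. This count replaces both Brown's finiteness theorem and the stabilizer theorem of Le Saec, Pin and Weil, and it works as soon as $p$ is at least the order of the semigroup.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Geometric semigroup theory draws algebraic information about a semigroup from the shape of the graphs on which it acts. Its model is McCammond's solution \cite{Mc91} of the word problem for the Burnside semigroups satisfying $x^m=x^{m+n}$ with $m\geq 6$, in which the words equal to a given word are recognized by an automaton built from nested loops. McCammond, Rhodes and Steinberg \cite{MRS} showed that much of this geometry is available for every finite semigroup after a finite expansion. Their constructions have since been applied to Markov chains \cite{RS1,RS2} and to Krohn--Rhodes complexity \cite{MaRS}. Their main theorem reads as follows.

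\begin{main}[Rough statement]\label{thm:A}
Every finite $A$-semigroup has a finite expansion with a faithful action on a labeled directed graph that shares many geometric features with the right Cayley graphs of these Burnside semigroups.
\end{main}

Only the rough form is stated in \cite{MRS}; the features are established one at a time in the body of that article. We collect them in the next statement, which is the one we prove. The terminology is recalled below, and the alphabet $A$ is always finite.

\begin{main}[Precise statement]\label{thm:B}
Let $S$ be a finite $A$-semigroup and let $p\geq |S|$ be a prime. There are morphisms of finite $A$-semigroups
\[M\longrightarrow T\longrightarrow V\longrightarrow U\longrightarrow S\]
and a finite automaton $\Gamma$, on which $M$ acts faithfully as the transition semigroup, with the following properties.
\begin{enumerate}
\item $\Gamma$ is a simple covering of $\Cay(T,A)$ with the unique simple path property. It has a unique directed spanning tree, every other edge falls back along this tree, and the full subgraph on the descendants of any vertex again has the unique simple path property.
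\item $\Gamma$ is an elementary loop automaton. The semigroup $T$ is stable under the rectangular band expansion and is presented by relations that are at once loop relations and reverse loop relations.
\item In $\Gamma$ and in both Cayley graphs of $T$, the frame is a tree. The straightline automaton of a word is trim and linear, depends only on the vertex reached by the word, and accepts exactly the words reaching that vertex.
\item Each ordering of the bold arrows of $\Gamma$ gives a unionless Kleene expression for the language of each straightline automaton of $\Gamma$.
\item The $\mathscr R$- and $\mathscr L$-orders of $T$ are unambiguous, and left multiplication is injective on $\mathscr R$-classes. Each right stabilizer in $T$ is a left regular band and an $\mathscr L$-chain within itself. In particular, the labels of the circuits at a vertex of $\Gamma$ represent an $\mathscr L$-chain of idempotents of $T$.
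\item The Mal'cev kernels of the four morphisms lie, from left to right, in $\LC\malce\Ba$, $\RB$, $\Zp$ and $\RB$, and the first satisfies $x^2=x^3$. Moreover, $M$ divides a wreath product $(X,B)\wr(T^I,T)$ with $B$ a finite band.
\end{enumerate}
\end{main}

The proof in \cite{MRS} takes $T$ to be the iterated Mal'cev expansion $S^{\RB.\Zp.\RB}$, for $p$ sufficiently large, and quotes its two hardest steps. Finiteness comes from Brown's theorem \cite{Brown}, and idempotent stabilizers come from the theorem of Le Saec, Pin and Weil \cite{LPW}. We keep the four stages and McCammond's graph $\Gamma$, but use neither theorem. The middle stage becomes an explicit one: for each ideal of $S$, count modulo $p$ the minimal factors of a word that lie in the ideal. Fewer than $|S|$ such factors can cross a given cut in a word, so their number vanishes if it vanishes modulo $p$. This is what makes the stabilizers idempotent. Two further observations shorten the rest. Deleting a loop from a path deletes no transition edge, which gives (3) for all three graphs without the Karnofsky--Rhodes expansions. Each subtree of $\Gamma$ has a single entrance, which gives (4) without the closures and cut sloops of \cite[\S2.6]{MRS}. The only results we quote are Ramsey's theorem and one textbook fact about Green's relations.

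Several ideas are borrowed. The use of a large prime to improve stabilizers is due to \cite{LPW}; for unambiguous orders and for stabilizers that are $\mathscr L$-chains see also \cite{Birget,HRS}. Counting factors with a bounded error at a cut is familiar from the quasimorphisms of Brooks \cite{Brooks}, although we know of no earlier application of our count to stabilizers. The Kleene expression is that of \cite{MRS}, and its description by nested loops is McCammond's, as presented by Rhodes and Schilling \cite{RS2}; compare \cite{Nagy}. We verify it by the last-visit decomposition used for loop-erased walks \cite{Lawler}. The presentation and the Ramsey argument in Section~\ref{sec:rb}, and the band in Section~\ref{sec:kernel}, are adapted from \cite[Remark~4.26, Lemmas~4.41 and~5.10, Theorem~5.12]{MRS}.

One auxiliary assertion of \cite{MRS}, a torsion bound, is false as stated. Theorem~\ref{thm:kernel} proves a corrected bound, and Example~\ref{ex:torsion} shows that a correction is needed.

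\section{The geometry of automata}

This section contains the graph theory. Apart from the name \emph{prefix automaton}, the terminology is that of \cite{MRS}.

\subsection{Loop automata}

An \emph{automaton} is a set of vertices with a right action of $A^*$ and a root $I$ from which every vertex is accessible. It is drawn with an edge labeled $a$ from $q$ to $q\cdot a$. Its \emph{transition semigroup} consists of the transformations induced by $A^+$. A path is \emph{simple} if it repeats no vertex. A \emph{simple covering} is a map of automata that preserves the root and the action and sends simple paths from the root to simple paths.

\begin{Def}[Straightline automata]
An edge joining two different strong components is a \emph{transition edge}. Contracting each strong component to a point gives the \emph{frame}. The \emph{straightline automaton} $\str(w)$ consists of the path read by $w$ from $I$ and all strong components that it meets, with initial state $I$ and terminal state $I\cdot w$. By construction it is \emph{linear} (its components form a chain, with a single edge from each to the next) and \emph{trim} (each vertex is on a path from $I$ to $I\cdot w$).
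\end{Def}

\begin{Def}[Loop automata]
A \emph{loop relation} has the form $uv=u$, and a \emph{reverse loop relation} has the form $vu=u$. An automaton is a \emph{loop automaton} if the right congruence $I\cdot w=I\cdot w'$ on $A^*$ is generated by loop relations. It is \emph{elementary} if these can be chosen so that distinct words that are irreducible under the rules $uvy\to uy$ reach distinct vertices.
\end{Def}

\begin{Lemma}[Transition edges]\label{lem:loop}
In a loop automaton, each strong component other than that of the root is entered by exactly one edge, so the frame is a tree. Moreover, $\str(w)$ is the full subgraph on the vertices from which $I\cdot w$ is accessible, and it accepts exactly the words $w'$ with $I\cdot w'=I\cdot w$.
\end{Lemma}

\begin{proof}
Applying a loop relation inserts or deletes a closed subpath, and a closed path has no transition edges. Hence two paths from $I$ to the same vertex use the same transition edges. The same holds for two paths from $I$ to the same component, since one can be prolonged inside it. A path enters a component at most once, so the first assertion follows. It also follows that every path from $I$ to $I\cdot w$ lies in $\str(w)$. Every edge from whose end $I\cdot w$ is accessible lies on such a path, which gives the second assertion.
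\end{proof}

\subsection{The unique simple path property}

A rooted graph has the \emph{unique simple path property} if each vertex is the end of exactly one simple path from the root. We work with a concrete model of such graphs.

\begin{Def}[Prefix automata]
A \emph{prefix automaton} has a finite prefix-closed vertex set $N\subseteq A^*$, is rooted at the empty word $1$, and satisfies the following: $q\cdot a=qa$ if $qa\in N$, and otherwise $q\cdot a$ is a prefix of $q$. Edges of the first kind are \emph{tree edges}. Those of the second kind, which fall back along the tree, are \emph{bold arrows}. We write $q^\Downarrow$ for the full subgraph on the set $N\cap qA^*$ of descendants of $q$.
\end{Def}

\begin{Prop}[Simple paths and rewriting]\label{prop:prefix}
In a prefix automaton each $(q^\Downarrow,q)$ has the unique simple path property, and the tree edges form the only directed spanning tree. Every prefix automaton is an elementary loop automaton.
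\end{Prop}

\begin{proof}
The first bold arrow on a path from $q$ in $q^\Downarrow$ returns to a vertex already visited. So the simple paths from $q$ in $q^\Downarrow$ are those made of tree edges. This proves the first sentence, since a directed spanning tree is a union of simple paths from the root.

Take the loop relation $qa=q\cdot a$ for each bold arrow. The corresponding rules shorten words and preserve the vertex reached. No rule applies to a word of $N$, and a rule applies to any other word, at its shortest prefix outside $N$. Thus each word $w$ reduces to the irreducible word $1\cdot w$, which proves the second sentence.
\end{proof}

\subsection{Kleene expressions}

A \emph{unionless Kleene expression} is built from letters and the empty word using only products and stars.

\begin{Thm}[Unionless expressions]\label{thm:kleene}
In a prefix automaton, each ordering of the bold arrows gives, for every vertex $r$, a unionless Kleene expression for $\{w\mid 1\cdot w=r\}$.
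\end{Thm}

\begin{proof}
Let $L_q$ be the set of labels of closed paths at $q$ in $q^\Downarrow$. For $r\in q^\Downarrow$, let $P(q,r)$ be the set of labels of paths from $q$ to $r$ in $q^\Downarrow$ that never return to $q$; thus $P(q,q)=\{1\}$.

If $qa\in N$, the only edge entering $(qa)^\Downarrow$ from outside is the tree edge from $q$. So when $qa$ is a prefix of $r$, a path counted by $P(q,r)$ starts with this edge and then stays in $(qa)^\Downarrow$. Cutting it at its last visit to $qa$ gives $P(q,r)=aL_{qa}P(qa,r)$. For $r=qa_1\cdots a_k$ we obtain
\begin{equation}\label{eq:P}
P(q,r)=a_1L_{qa_1}\,a_2L_{qa_1a_2}\cdots a_kL_r.
\end{equation}
Suppose the bold arrows ending at $q$, in order, start at $r_1,\dots,r_j$ and have labels $b_1,\dots,b_j$. They are the only edges of $q^\Downarrow$ ending at $q$. Cutting a closed path at each return to $q$ gives $L_q=(C_1\cup\dots\cup C_j)^*$, where $C_i=P(q,r_i)b_i$. By the identity $(C\cup D)^*=C^*(DC^*)^*$,
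\begin{equation}\label{eq:L}
L_q=Z_j,\qquad\text{where } Z_0=\{1\}\text{ and } Z_i=Z_{i-1}(C_iZ_{i-1})^*.
\end{equation}
Equations \eqref{eq:P} and \eqref{eq:L} express $L_q$ without unions in terms of sets $L_{q'}$ with $|q'|>|q|$. Downward induction gives an expression for every $L_q$, and the required language is $L_1P(1,r)$.
\end{proof}

\section{Semigroup expansions}

In this section we construct $U$, $V$ and $T$. An \emph{$A$-semigroup} $S$ is a quotient of $A^+$, and morphisms are required to respect the generators. We write $[w]_S$ for the value of a word and $S^I$ for $S$ with a new identity $I$, the value of the empty word. The right Cayley graph $\Cay(S,A)$ is the automaton $S^I$ under right multiplication. The left Cayley graph uses left multiplication and reads words from right to left. Their strong components are the $\mathscr R$-classes and the $\mathscr L$-classes, respectively.

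The \emph{Mal'cev kernel} of a morphism is the family of its fibers over idempotents. We write $\Zp$ for the abelian groups satisfying $x^p=1$, $\Ba$ for bands ($x^2=x$), and $\RB$ for rectangular bands ($xyx=x$). Rectangular bands satisfy $x^3=x=x^4$, hence $x^2=x$, and also $xyz=xy(zxz)=xz$.

\subsection{Rectangular bands}\label{sec:rb}

\begin{Def}[Rectangular band expansion]
Let $S^{\RB}$ be the $A$-semigroup presented by the relations
\begin{equation}\label{eq:rb}
uvu=u\qquad\text{whenever $[u]_S=[v]_S$ is an idempotent of $S$.}
\end{equation}
\end{Def}

Thus $S^{\RB}$ is the largest $A$-semigroup mapping to $S$ with Mal'cev kernel in $\RB$. Each relation \eqref{eq:rb} is both a loop relation and a reverse loop relation. It also preserves first and last letters, so these are determined by the value of a word in $S^{\RB}$.

\begin{Lemma}[Finiteness and stability]\label{lem:rb}
If $S$ is finite, then so is $S^{\RB}$. Moreover, $(S^{\RB})^{\RB}=S^{\RB}$.
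\end{Lemma}

\begin{proof}
By Ramsey's theorem \cite{GRS}, if the pairs from a large enough set are colored with $|S|$ colors, then some four points have all their pairs of one color. Color each pair of cut points of a word by the value in $S$ of the factor between them. Every long enough word then has a factor $xyz$ with $[x]_S=[y]_S=[z]_S=[xy]_S$. This value is idempotent, so $xyz=xz$ in $S^{\RB}$. Hence shortest representatives have bounded length.

Let $x,y\in(S^{\RB})^{\RB}$ lie over the same idempotent of $S$. Then $x$ and $xyx$ lie over the same idempotent of $S^{\RB}$, so $x^2=x$ and $x=x(xyx)x=xyx$. Thus $(S^{\RB})^{\RB}$ satisfies \eqref{eq:rb}.
\end{proof}

A preorder is \emph{unambiguous} if any two elements with a common lower bound are comparable.

\begin{Prop}[Cayley graphs]\label{prop:cayley}
Let $T$ be the rectangular band expansion of a finite $A$-semigroup.
\begin{enumerate}
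\item Both Cayley graphs of $T$ are loop automata, and the $\mathscr R$- and $\mathscr L$-orders are unambiguous.
\item If $r\R r'$ and $tr=tr'$ in $T$, then $r=r'$.
\item If $tx=t$ in $T$, then $x^k=x^{k+1}$ for some $k$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) The right congruence of $\Cay(T,A)$ is generated by the loop relations $(wu)(vu)=wu$, with $w\in A^*$ and $u,v$ as in \eqref{eq:rb}. By Lemma~\ref{lem:loop} the $\mathscr R$-classes above a given element form a chain. The left-hand statements are dual.

(2) Since $\mathscr R$ is a left congruence, we may cancel one letter at a time and assume that $t$ is a generator $a$. The edges $r\to ar$ and $r'\to ar'$ of the left Cayley graph have the same end. If both are transition edges, they coincide by Lemma~\ref{lem:loop}. Otherwise, say, $r=zar$ with $z\in T^I$. Then left multiplication by $za$ also fixes $r'\in rT^I$, and $r'=zar'=zar=r$.

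(3) For large $k$ we have $x^k\R x^{k+1}$ and $tx^k=tx^{k+1}$. Apply (2).
\end{proof}

\subsection{Counting markers}

Fix a finite $A$-semigroup $S$ and a prime $p$, and put $U=S^{\RB}$.

\begin{Def}[Markers]
Let $K$ be a non-empty ideal of $S$. A word is \emph{low} if its value in $S$ lies in $K$; so a word with a low factor is low. A \emph{marker} is a low word with no low proper factor. Let $c_K(w)$ be the number of occurrences of markers in $w$, overlaps allowed.
\end{Def}

We need two facts about these counts.

\begin{Lemma}[Few markers cross a cut]\label{lem:cut}
If $v$ is not low, then $c_K(wv)-c_K(w)<|S|$ for every word $w$.
\end{Lemma}

\begin{proof}
The difference counts the markers ending in $v$. None lies inside $v$, so each has the form $xy$, with $x$ a non-empty suffix of $w$ and $y$ a non-empty prefix of $v$. The element $[x]_S\in S\setminus K$ determines $y$, as the shortest prefix of $v$ with $[x]_S[y]_S\in K$. In turn $y$ determines $x$, as the shortest suffix of $w$ with $xy$ low. So there are at most $|S\setminus K|$ of these markers.
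\end{proof}

\begin{Lemma}[Independence of context]\label{lem:context}
If $[w]_U=[w']_U$, then for all $x,y\in A^*$,
\[c_K(xwy)-c_K(xw'y)=c_K(w)-c_K(w').\]
\end{Lemma}

\begin{proof}
The pairs $(w,w')$ for which the left side is independent of $x$ and $y$ form a congruence. So it suffices to treat a defining relation $w=uvu$, $w'=u$ of $U$. Here $[w]_S=[u]_S$, and $u$ is both a prefix and a suffix of $w$. We match the markers of $xwy$ and of $xuy$ that are not contained in the middle factor.

Those inside $x$ or inside $y$ are the same in both words. Suppose a marker $x'z$ starts in $x$ and ends in $w$, where $z$ is a prefix of $w$. Then $x'w$ is low, hence so is $x'u$, and minimality forces $z$ to be a prefix of $u$. So the markers that start in $x$ and end in the middle factor are the same in both words. Dually, so are those that start in the middle factor and end in $y$.

Finally, let $x'$ be a non-empty suffix of $x$ and $y'$ a non-empty prefix of $y$. A low word is a marker exactly when deleting its first letter and deleting its last letter each leave a word that is not low. Since $[w]_S=[u]_S$, the word $x'wy'$ is a marker if and only if $x'uy'$ is. Therefore $c_K(xwy)-c_K(w)=c_K(xuy)-c_K(u)$.
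\end{proof}

\begin{Def}[Marker expansion]\label{def:V}
Let $c(w)$ be the vector of residues $c_K(w)\bmod p$, where $K$ runs over the non-empty ideals of $S$. Put
\[w\equiv w'\iff [w]_U=[w']_U\ \text{ and }\ c(w)=c(w').\]
This relation has finitely many classes, and it is a congruence by Lemma~\ref{lem:context}. Set $V=A^+/{\equiv}$.
\end{Def}

\begin{Lemma}[The kernel]\label{lem:V}
The Mal'cev kernel of $V\to U$ lies in $\Zp$.
\end{Lemma}

\begin{proof}
Let $[z]_U$ be idempotent and put $d=c(zz)-2c(z)$. If $[w]_U=[w']_U=[z]_U$, then two uses of Lemma~\ref{lem:context} give $c(ww')=c(w)+c(w')+d$. Thus $[w]_V\mapsto c(w)+d$ embeds the fiber over $[z]_U$ in a finite power of $\mathbb Z_p$. A non-empty subsemigroup of a finite group is a subgroup.
\end{proof}

\subsection{Stabilizers}

The \emph{right stabilizer} of $t\in T$ is $T_t=\{x\in T\mid tx=t\}$. A band is \emph{left regular} if it satisfies $xyx=xy$. We use the standard fact that an element $s$ of a finite semigroup $S$ with $s\in S^Is^2S^I$ lies in a subgroup \cite[Appendix~A]{qtheory}.

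\begin{Thm}[Idempotent stabilizers]\label{thm:stab}
Let $p\geq|S|$ and $T=V^{\RB}$. Then each $T_t$ is a left regular band and an $\mathscr L$-chain within itself.
\end{Thm}

\begin{proof}
Let $t=[w]_T$ and $x=[v]_T\in T_t$. Put $s=[v]_S$ and $K=S^Is^2S^I$, so that $vv$ is low. If $v$ were not low, then $vv$ would contain a marker ending in the second copy of $v$, and Lemma~\ref{lem:cut} would give
\[0<c_K(wvv)-c_K(wv)<|S|\leq p.\]
This is impossible, because $[wvv]_V=[wv]_V$. Hence $s\in K$, and $s$ lies in a subgroup.

By Proposition~\ref{prop:cayley}(3), any image of $x$ that lies in a subgroup is idempotent. So $s$ is idempotent. Then $[v]_U$ lies in a rectangular band and is idempotent. Then $[v]_V$ lies in a group, by Lemma~\ref{lem:V}, and is idempotent. Then $x$ lies in a rectangular band and is idempotent.

Any $x,y\in T_t$ are $\mathscr L$-above $t$, so they are $\mathscr L$-comparable by Proposition~\ref{prop:cayley}(1). As they are idempotents, $xy=x$ or $yx=y$. Thus they are comparable within $T_t$, and in either case $xyx=xy$.
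\end{proof}

\section{The McCammond expansion}

It remains to pass from $T$ to the graph $\Gamma$. Until Section~\ref{sec:proof}, $T$ may be the rectangular band expansion of any finite $A$-semigroup, and $[w]$ means $[w]_T$.

\subsection{The construction}

\begin{Def}[McCammond expansion]\label{def:mc}
Let $N$ be the finite set of words whose prefixes have pairwise distinct values in $T^I$. For $q\in N$ and $a\in A$, let $q\cdot a$ be the shortest prefix of $qa$ with value $[qa]$. This defines a prefix automaton $\Gamma$. Let $M$ be its transition semigroup.
\end{Def}

The map $q\mapsto[q]$ from $\Gamma$ to $\Cay(T,A)$ preserves the root and the action. The simple paths from the root of $\Gamma$ are read by the words of $N$, so this map is a simple covering. Since $[1\cdot w]=[w]$, there is a morphism $M\to T$.

\subsection{Bounding the kernel}\label{sec:kernel}

Regard $Q=T^I$ as an alphabet, and let $X$ be the finite set of words over $Q$ with no repeated letter. For $\gamma\in X$ and $t\in Q$, let $\gamma*t$ be the shortest prefix of $\gamma t$ that ends in $t$. Let $B$ be the semigroup of transformations of $X$ induced in this way by $Q^+$.

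\begin{Lemma}[Erasing loops]\label{lem:band}
The semigroup $B$ is a band.
\end{Lemma}

\begin{proof}
Let $\gamma\in X$ and $\lambda\in Q^+$. Let $\alpha t$ be the shortest prefix of $\gamma\lambda$ whose last letter $t$ occurs in $\lambda$. Either $\alpha t$ is a prefix of $\gamma$, or $\alpha=\gamma$ and $\lambda$ begins with $t$. Now read $\lambda\lambda$ from $\gamma$. No letter of $\lambda$ occurs in $\alpha$, so from the first step on the current word begins with $\alpha t$. It therefore equals $\alpha t$ after each reading of $t$. Writing $\lambda=\lambda't\lambda''$, we get $\gamma*\lambda=(\alpha t)*\lambda''=\gamma*\lambda\lambda$.
\end{proof}

The wreath product $(X,B)\wr(Q,T)$ consists of the transformations $(\gamma,t)\mapsto(\gamma f(t),ts)$ of $X\times Q$, with $f\colon Q\to B$ and $s\in T$. A semigroup \emph{divides} another if it is a quotient of a subsemigroup of it. The variety $\LC\malce\Ba$ is generated by the semigroups that map to a band with Mal'cev kernel satisfying $xy=xz$.

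\begin{Thm}[The kernel of $M\to T$]\label{thm:kernel}
The semigroup $M$ divides $(X,B)\wr(Q,T)$. The Mal'cev kernel of $M\to T$ satisfies $xy^2=xy$ and lies in $\LC\malce\Ba$. If $T$ satisfies $x^m=x^{m+n}$, then $M$ satisfies $x^{m+n}=x^{m+2n}$.
\end{Thm}

\begin{proof}
For $q\in N$, let $\sigma(q)\in X$ list the values of the prefixes of $q$ in order. The value of a non-empty word determines its last letter, so $\sigma$ is injective. By definition $\sigma(q\cdot a)=\sigma(q)*[qa]$. Hence $q\mapsto(\sigma(q),[q])$ embeds $\Gamma$ in $X\times Q$, where the letter $a$ acts by
\[(\gamma,t)\mapsto(\gamma*(t[a]),\,t[a]).\]
This proves the division. If $[qv]=[q]$, then reading $v$ twice from $q$ feeds the same word of $Q^+$ twice to the first coordinate. So Lemma~\ref{lem:band} gives
\begin{equation}\label{eq:twice}
[qv]=[q]\quad\Longrightarrow\quad q\cdot vv=q\cdot v.
\end{equation}
Applying \eqref{eq:twice} to the vertex $q\cdot v^m$ and the word $v^n$ gives the last assertion.

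Let $F\subseteq M$ be the fiber over an idempotent of $T$, and let $u,v$ represent elements of $F$. Applying \eqref{eq:twice} at each vertex $q\cdot u$ gives $uvv=uv$ in $M$. So $F$ satisfies $xy^2=xy$. Identify $y,z\in F$ when $xy=xz$ for all $x\in F$. This is a congruence whose quotient is a band and whose classes satisfy $xy=xz$.
\end{proof}

\subsection{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorems~\ref{thm:A} and~\ref{thm:B}]
Take $U=S^{\RB}$, let $V$ be as in Definition~\ref{def:V}, put $T=V^{\RB}$, and let $\Gamma$ and $M$ be as in Definition~\ref{def:mc}. All are finite, by Lemma~\ref{lem:rb} and the definitions, and $\Gamma$ is a simple covering of $\Cay(T,A)$.

Parts (1) and (2) follow from Proposition~\ref{prop:prefix}, Lemma~\ref{lem:rb} and \eqref{eq:rb}. The three graphs in (3) are loop automata by Propositions~\ref{prop:prefix} and~\ref{prop:cayley}, so Lemma~\ref{lem:loop} gives (3). Part (4) is then Theorem~\ref{thm:kleene}. Part (5) is Proposition~\ref{prop:cayley} and Theorem~\ref{thm:stab}, since the label of a circuit at $q$ stabilizes $[q]_T$. Part (6) is Theorem~\ref{thm:kernel}, Lemma~\ref{lem:V} and \eqref{eq:rb}.
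\end{proof}

We end with some comparisons with \cite{MRS}, none of which is needed for the proof.

\begin{Rmk}[The original tower]
The proof also applies to the particular semigroup $S^{\RB.\Zp.\RB}$ of \cite{MRS}. There $V$ is replaced by the largest $A$-semigroup $V'$ that maps to $U$ with Mal'cev kernel in $\Zp$; its finiteness is Brown's theorem. By Lemma~\ref{lem:V}, $V'$ maps onto $V$. Theorem~\ref{thm:stab} uses only that $T$ is a finite rectangular band expansion of a semigroup that maps onto $V$ and has groups as its fibers over the idempotents of $U$. So \cite[Theorem~4.51]{MRS} holds for every prime $p\geq|S|$. The orderings of bold arrows by algebraic rank chosen in \cite[\S6]{MRS} are among those allowed in Theorem~\ref{thm:kleene}.
\end{Rmk}

\begin{Rmk}[Functoriality]
For fixed $p$, the assignments $S\mapsto U,V,T$ are functors, because the inverse image of an ideal is an ideal with the same markers. As in \cite{MRS}, the last stage expands objects only. To obtain a functor in Theorem~\ref{thm:A}, let $M_0$ be trivial. Let $M_k$ be the semigroup $M$ constructed from a finite $A$-semigroup that maps onto $M_{k-1}$ and onto the finitely many $A$-semigroups of order at most $k$. Morphisms of $A$-semigroups are unique and surjective, so $S\mapsto M_{|S|}$ is a functor with natural surjections $M_{|S|}\to S$.
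\end{Rmk}

\begin{Rmk}[Expanding automata]
If $S$ is the transition semigroup of a finite automaton with root $I$, then $q\mapsto I\cdot q$ maps $\Gamma$ onto that automaton and preserves the action. So every finite automaton is covered by a graph as in Theorem~\ref{thm:B}. For a partial automaton, adjoin a sink first and delete the vertices over it afterwards.
\end{Rmk}

\begin{exmp}[The torsion bound]\label{ex:torsion}
According to \cite[Lemma~5.14]{MRS}, if $T=T^{\RB}$ satisfies $x^m=x^{m+n}$, then $M$ satisfies $x^{m+1}=x^{m+1+n}$. This agrees with Theorem~\ref{thm:kernel} when $n=1$, but it fails for $m=n=3$.

Let $A=\{a,b\}$. Let $S$ identify two words of length at least three when they have the same length modulo $3$ and the same last three letters. Cubes are idempotent in $S$, so $T=S^{\RB}$ satisfies $x^3=x^6$. The words $a^3ba^4$ and $a^5$ belong to $N$, since the prefixes of each already have distinct values in $S$. In $T$ we have $a^3ba^5=a^3(ba^5)a^3=a^3$. Hence
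\[(a^3b)\cdot a^4=a^3ba^4\neq a^5=(a^3b)\cdot a^7,\]
and $M$ does not satisfy $x^4=x^7$.
\end{exmp}

\end{document}
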